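\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\popular}{\textsc{Popular Matching}}
\newcommand{\boxsat}{\textsc{Box Satisfiability}}
\newcommand{\vote}{\mathrm{vote}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\slack}{\mathrm{slack}}
\begin{document}

\title{Popular Matching in the Roommates Setting:\\ Treewidth is the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching is popular if no other matching beats it in a vote among the vertices. Deciding whether a roommates instance has a popular matching is NP-complete, but the problem is solvable in polynomial time on graphs of bounded treewidth. We determine the degree of this polynomial up to an additive constant. On $n$-vertex graphs of treewidth $k$, a popular matching of minimum cost can be found in time $2^{O(k\log k)}n^{k+2}$, even if preferences have ties. Under the Strong Exponential Time Hypothesis, mere existence cannot be decided in time $O(n^{k-32-\varepsilon})$ for any fixed $k\ge 34$ and $\varepsilon>0$, even for strict preferences and pathwidth $k$. The same reduction shows that the problem is W[$t$]-hard for every $t$ when parameterized by pathwidth.
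\end{abstract}

\section{Introduction}

Suppose that people are to be paired up, and that each of them ranks the partners they would accept. Two pairings can be compared by an election, in which everyone votes for the one that gives them the better partner. A pairing that loses no such election is called \emph{popular}. Stable matchings are popular, but a popular matching can be larger than every stable one, and it can exist when no stable matching does.

Formally, an instance consists of a graph $G$ and, for every vertex, a ranking of its neighbors. Every vertex prefers being matched to being unmatched. A matching $M$ is popular if, for every matching $N$, at least as many vertices prefer $M$ to $N$ as prefer $N$ to $M$. The \popular\ problem asks whether such a matching exists. We work in the \emph{roommates setting}, where $G$ need not be bipartite.

\medskip\noindent
{\bf History of the problem and our results.}
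Popular matchings were introduced by G\"ardenfors~\cite{Gar}. Their complexity in the roommates setting was a long-standing question~\cite{BIM,HK}. It was answered by Gupta, Misra, Saurabh and Zehavi~\cite{GMSZ} and, independently, by Faenza, Kavitha, Powers and Zhang~\cite{FKPZ}: \popular\ is NP-complete.

The second paper also identified a large tractable class. For strict preferences, it finds a popular matching of minimum cost in time $n^{O(k)}$ on graphs of treewidth $k$. Must the exponent grow with $k$, and if so, how fast? We are not aware of any earlier lower bound of this kind. The following two theorems show that the exponent is $k\pm O(1)$.

\begin{theorem}\label{thm:lower}
The following hold for \popular\ with strict preferences.
\begin{enumerate}
\item Assume the Strong Exponential Time Hypothesis (SETH). For every $k\ge 34$ and $\varepsilon>0$, the problem cannot be solved in time $O(n^{k-32-\varepsilon})$ on $n$-vertex graphs given with a path decomposition of width at most $k$.
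\item Parameterized by pathwidth, the problem is W[$t$]-hard for every $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:upper}
Consider an instance with $n$ vertices, maximum degree $d$ and edge costs, whose preferences may contain ties, given with a tree decomposition of width $k$. One can find a popular matching of minimum cost, or report that there is no popular matching, in time
\[
2^{O(k\log k)}(d+1)^{k+1}\,n\;\le\;2^{O(k\log k)}\,n^{k+2}.
\]
\end{theorem}

Thus the problem is fixed-parameter tractable in treewidth and maximum degree together, but not in treewidth alone unless the W-hierarchy collapses to FPT. Theorem~\ref{thm:upper} also gives a $2^{O(\sqrt n\log n)}$-time algorithm for planar graphs.

These theorems sharpen the known NP-completeness along one structural parameter, and they leave some questions open. The two exponents differ by $34$. We do not know whether the factor $2^{O(k\log k)}$ is needed. Our gadgets contain triangles, so the lower bound says nothing about minimum-cost popular matchings in bipartite graphs.

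\medskip\noindent
{\bf Our method.}
To obtain the exact exponent, a \emph{single} vertex of a separator has to carry a number as large as the whole instance. The natural carrier is the rank of its partner. However, the rest of the graph can constrain this rank in only one direction: it can force the vertex to be well off, but not to be badly off. We therefore reduce from a problem, \boxsat, in which lower and upper bounds on a variable are accessed through different ports. A checksum lets us discard all the upper-bound ports early, at a constant cost in width.

The reduction has two gadgets. The first stores a number. The second is a six-vertex prism with exactly three popular matchings, and it provides disjunctions. Both use triangles with cyclic preferences, as the gadgets of~\cite{GMSZ} do. Both directions of the correctness proof rest on one inequality. In the forward direction we apply it to one matching. In the reverse direction we average it over a random matching, which shows that the edges between gadgets are never used.

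The algorithm rests on a certificate of popularity that consists of a label in $\{0,1,2\}$ for each vertex and two partitions of the vertex set. So the only large piece of information that a dynamic program has to remember about a vertex is its partner.

\medskip\noindent
{\bf Related results.}
Popularity is tested by a maximum-weight matching computation~\cite{BIM}. Dual solutions of the corresponding linear program are a standard tool~\cite{KMN,FKPZ}. Duals with small integer values in the roommates setting appear in~\cite{Kav,BK}, and Lemma~\ref{lem:cert} is a variant of these that allows ties. Our averaging step is complementary slackness with respect to a popular mixed matching in the sense of~\cite{KMN}.

On general graphs, Kavitha~\cite{Kav} solved \popular\ in single-exponential time, and a recent bound on the number of stable matchings brings her algorithm to $O^*(6.463^n)$~\cite{KWY}. Complete and nearly complete graphs are studied in~\cite{CK,BCKM}. Treewidth has been studied for hard variants of \emph{stable} matching in~\cite{GSZ,BHKN}. Lower bounds for treewidth under SETH go back to~\cite{LMS}, and we group the variables of a formula as in~\cite{PW}. Turning inequalities into equalities by fixing their sum is a familiar device in parameterized reductions.

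\section{Preliminaries}

\paragraph{Definitions and notation.}
Graphs are simple, and we write $uv$ for the edge $\{u,v\}$. For a matching $M$, let $M(v)$ be the partner of $v$, with $M(v)=v$ if $v$ is unmatched. Every vertex $v$ ranks itself below all of its neighbors. Let $\vote_v(u,u')$ be $+1$ if $v$ prefers $u$ to $u'$, let it be $-1$ if $v$ prefers $u'$ to $u$, and let it be $0$ otherwise. Put
\[
\Delta(N,M)=\sum_{v}\vote_v(N(v),M(v)).
\]
Then $\Delta(N,M)=-\Delta(M,N)$, and $M$ is popular if and only if $\Delta(N,M)\le0$ for every matching $N$. A popular matching is maximal, since adding an edge between two unmatched vertices wins by two votes.

Following~\cite{HK}, we label each edge by
\[
\lab_M(uv)=\vote_u(v,M(u))+\vote_v(u,M(v)).
\]
Edges of $M$ have label $0$. Grouping the votes by the edges of $N$ gives
\begin{equation}\label{eq:delta}
\Delta(N,M)=\sum_{e\in N}\lab_M(e)-|\{v: v\text{ is matched by }M\text{ but not by }N\}|.
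\end{equation}

We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise. For tree decompositions, path decompositions and the W-hierarchy we refer to~\cite{Book}.

\paragraph{Known results and hypotheses.}
SETH~\cite{IP} states that for every $\delta>0$ there is a $q$ such that $q$-\textsc{SAT} on $\nu$ variables cannot be solved in time $O(2^{(1-\delta)\nu})$. We also use the following two results.

\begin{proposition}[\cite{BGNS}]\label{prop:list}
\textsc{List Coloring} parameterized by pathwidth is XNLP-complete. In particular, it is W[$t$]-hard for every $t$.
\end{proposition}

\begin{proposition}[\cite{CM}; see {\cite[Chapter 25]{Sch}}]\label{prop:cm}
Let $\omega$ be a nonnegative integer weight function on the edges of a graph. The maximum weight of a matching equals the minimum of $\sum_v y(v)+\sum_B z(B)\lfloor|B|/2\rfloor$ over nonnegative integers $y(v)$ and $z(B)$ such that
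\[
y(u)+y(v)+\sum_{B\ni u,v}z(B)\ge\omega(uv)\qquad\text{for every edge }uv.
\]
Here $B$ ranges over vertex sets of odd size at least $3$. The minimum is attained by a $z$ with laminar support.
\end{proposition}

\section{Definition of \boxsat}

\paragraph{Problem definition.}
The input has integer variables, and each variable $T$ has a domain $\{0,\dots,h_T\}$ with $h_T\ge1$. A \emph{bound} is a condition of one of two forms:
\[
T\ge r\quad(1\le r\le h_T),\qquad\qquad T\le r\quad(0\le r\le h_T-1).
\]
Every variable has two \emph{ports}, $T^{\ge}$ and $T^{\le}$. A bound of the first form uses $T^{\ge}$, and a bound of the second form uses $T^{\le}$.

A \emph{box} is a set of bounds that uses every port at most once. When we describe a box, $T=r$ stands for $T\ge r$ and $T\le r$, and conditions that hold on the whole domain are omitted. A \emph{clause} is a nonempty list of boxes. An assignment satisfies a clause if it satisfies all bounds of at least one box in the list. The question is whether some assignment satisfies all of the given clauses. The \emph{size} of an instance is $\sum_T h_T$ plus the total number of boxes and bounds.

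A \emph{layout of width $\kappa$} is a sequence of sets of at most $\kappa$ ports each, with three properties.
\begin{enumerate}
\item The sets containing any given port are consecutive.
\item For every variable, some set contains both of its ports.
\item For every clause, some set contains all the ports that it uses.
\end{enumerate}

\paragraph{Remark and hardness.}
The two ports of a variable have to meet only once. Afterwards, one of them can stay in the layout without the other. This is what saves a factor of two in the exponent. The next lemma is proved in Appendix~\ref{app:sat}.

\begin{lemma}\label{lem:sat}
Fix $k\ge2$. A CNF formula with $\nu$ variables and $m\ge1$ clauses can be transformed, in time $2^{\nu/k}(\nu+m)^{O(1)}$, into an equivalent instance of \boxsat\ of size $O(m2^{\nu/k})$, together with a layout of width $k+21$.
\end{lemma}

\begin{lemma}\label{lem:wt}
\boxsat, parameterized by the width of a given layout, is W[$t$]-hard for every $t$.
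\end{lemma}

\begin{proof}
We reduce from \textsc{List Coloring} and apply Proposition~\ref{prop:list}. We may assume that all lists are nonempty and that the colors are $0,\dots,h$ with $h\ge1$. For each vertex $v$, create a variable $T_v$ and a clause with a box $\{T_v=c\}$ for each color $c$ in the list of $v$. For each edge $uv$, create a clause with a box $\{T_u=c,\ T_v=c'\}$ for each pair of colors $c\ne c'$. Satisfying assignments are exactly the proper list colorings. Take an optimal path decomposition, which is computable in FPT time, and replace each vertex $v$ by the two ports of $T_v$. This gives a layout whose width is twice the size of a largest bag.
\end{proof}

\section{Reducing \boxsat\ to \popular}

Given an instance of \boxsat, we build a graph $H$ with strict preferences. It consists of vertex-disjoint gadgets, joined by edges that we call \emph{links}. Preference lists are written from best to worst.

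\subsection{Value Selector}

For each variable $T$, with $h=h_T$, create vertices $u,w,f,g$ and $x_s,y_s$ for $0\le s\le h$. The edges and preferences are as follows.
\begin{align*}
u&:\ y_h,\ y_{h-1},\ \dots,\ y_0,\ f,\ g & y_s&:\ x_s,\ u & f&:\ g,\ u\\
w&:\ x_0,\ x_1,\ \dots,\ x_h & x_s&:\ y_s,\ w & g&:\ u,\ f
\end{align*}
We identify $u$ with the port $T^{\ge}$ and $w$ with the port $T^{\le}$. For $0\le t\le h$, \emph{state $t$} of the gadget is its perfect matching
\[
\{uy_t,\ wx_t,\ fg\}\cup\{x_sy_s: s\ne t\}.
\]

\paragraph{Intuition.}
The triangle $u,f,g$ has cyclic preferences, so $u$ has to take some $y_t$. This pushes $x_t$ to $w$. A large value of $t$ is good for $u$ and bad for $w$. Since $x_t$ and $y_t$ would rather be together, either port can be freed in a way that gains one vote among the other vertices of the gadget.

\subsection{Prism}

A \emph{prism} has vertices $p_a$ and $d_a$ for $a\in\{0,1,2\}$, with indices modulo $3$. The edges and preferences are
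\[
p_a:\ p_{a+1},\ p_{a+2},\ d_a\qquad\qquad d_a:\ d_{a+1},\ p_a,\ d_{a+2}.
\]
The three edges $p_ad_a$ are its \emph{spokes}. \emph{State $a$} of the prism is the perfect matching
\[
\{p_ap_{a+1},\ d_ad_{a+1},\ p_{a+2}d_{a+2}\}.
\]
For each clause, with boxes numbered $1,\dots,\ell$, create prisms $Q_1,\dots,Q_\ell$. We write $p^i_a$ for the vertex $p_a$ of $Q_i$.

\paragraph{Intuition.}
In state $a$, the vertices $p_{a+1}$ and $p_{a+2}$ would rather be together, so $p_a$ can be freed at a gain of one vote. Thus $p_a$ stands for the statement that the prism is in state $a$. Each $d_a$ ranks its spoke in the middle. This rules out the fourth perfect matching of the prism, which consists of the three spokes.

\subsection{Links}

Fix a clause with $\ell$ boxes. We say that state $a$ of $Q_i$ \emph{fires} if $a=1$, or if $(i,a)=(1,2)$, or if $(i,a)=(\ell,0)$.

\begin{itemize}
\item {\bf Chain links.} For $1\le i<\ell$, add the edge $p^i_0p^{i+1}_2$. It is ranked first by $p^i_0$ and last by $p^{i+1}_2$.
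\item {\bf Bound links.} For each firing state $a$ of $Q_i$ and each bound in box $i$, join $p^i_a$ to the port used by that bound. The vertex $p^i_a$ ranks these links below its neighbors in the prism. For a bound $T\ge r$, the port $u$ ranks the link between $y_r$ and $y_{r-1}$. For a bound $T\le r$, the port $w$ ranks it between $x_r$ and $x_{r+1}$.
\end{itemize}
Links that fall in the same gap of a list are ordered arbitrarily. This completes the construction. The graph $H$ is simple because a box uses every port at most once. Its numbers of vertices and edges are linear in the size of the instance.

\paragraph{Intuition.}
The states $0,1,2$ of $Q_i$ mean that the chosen box comes later, is box $i$, or came earlier, respectively. The chain links force some box to be chosen. A port prefers a bound link to its partner exactly when the bound fails. In that case, if the other end of the link can be freed as well, the matching is not popular.

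\begin{lemma}\label{lem:width}
A layout of width $\kappa$ yields a path decomposition of $H$ of width at most $\kappa+11$.
\end{lemma}

\begin{proof}
Assign each variable to one set of the layout that contains both of its ports. Assign each clause to one set that contains all the ports it uses. Replace each set $W$ by the following sequence of bags. Start with $W$. For each variable assigned to $W$, add $W\cup\{f,g\}$ and the bags $W\cup\{x_s,y_s\}$. For each clause assigned to $W$, add the bags $W\cup V(Q_i)\cup V(Q_{i+1})$ for $i=1,\dots,\ell-1$ in this order, or the single bag $W\cup V(Q_1)$ if $\ell=1$. Every edge lies in a bag, every vertex occupies consecutive bags, and every bag has at most $\kappa+12$ vertices.
\end{proof}

\section{Correctness}

A \emph{configuration} $\sigma$ chooses a state for every gadget, and $M_\sigma$ denotes the resulting perfect matching of $H$. We regard the state of a Value Selector as a value of its variable. We say that $\sigma$ \emph{violates}
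\begin{itemize}
\item the chain link $p^i_0p^{i+1}_2$, if $Q_i$ is in state $0$ and $Q_{i+1}$ is in state $2$;
\item a bound link at $p^i_a$, if $Q_i$ is in state $a$ and the bound fails.
\end{itemize}

\begin{lemma}\label{lem:config}
The instance is satisfiable if and only if some configuration violates no link.
\end{lemma}

\begin{proof}
Given a satisfying assignment, put each Value Selector in the corresponding state. In each clause choose a satisfied box $i$. Put $Q_j$ in state $0$ for $j<i$, in state $1$ for $j=i$, and in state $2$ for $j>i$. No chain link is violated. Only $Q_i$ is in a firing state, so no bound link is violated either.

Conversely, suppose that $\sigma$ violates no link, and consider a clause. Assume that none of its prisms is in a firing state. Then $Q_1$ is in state $0$. If $Q_i$ is in state $0$ and $i<\ell$, then $Q_{i+1}$ is not in state $1$ by assumption, and not in state $2$ by the chain link, so it is in state $0$. Hence $Q_\ell$ is in state $0$, which fires, a contradiction. So some $Q_i$ is in a firing state, and all bounds of box $i$ hold.
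\end{proof}

\subsection{Forward Direction}

\paragraph{Construction of a dual solution.}
For every configuration $\sigma$, define $\alpha_\sigma:V(H)\to\{-1,+1\}$ as follows.
\begin{itemize}
\item In a Value Selector in state $t$, the value is $-1$ on $u$, $w$, $f$, on $y_s$ for $s<t$, and on $x_s$ for $s>t$. It is $+1$ on all other vertices.
\item In a prism in state $a$, the value is $-1$ on $p_a,d_0,d_1,d_2$. It is $+1$ on $p_{a+1}$ and $p_{a+2}$.
\end{itemize}
The values sum to $0$ on each Value Selector and to $-2$ on each prism. Call an edge \emph{inner} if it joins two of the vertices $d_0,d_1,d_2$ of a prism. For an edge $e=vv'$, let
\[
\slack_\sigma(e)=\alpha_\sigma(v)+\alpha_\sigma(v')+2\,[e\text{ is inner}]-\lab_{M_\sigma}(e).
\]

\begin{lemma}\label{lem:slack}
Let $\sigma$ be any configuration.
\begin{enumerate}
\item Every edge inside a gadget has slack $0$.
\item Every chain link has label $0$.
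\item A bound link has label $-2$ if its bound holds, and label $0$ otherwise.
\end{enumerate}
In particular, a link that is not violated has nonnegative slack.
\end{lemma}

\begin{proof}
Consider a Value Selector in state $t$. The edge $x_ty_t$ has label $2$, and both ends have value $+1$. The edges $uf$, $uy_s$ for $s<t$, and $wx_s$ for $s>t$ have label $-2$, and both ends have value $-1$. The remaining edges are those of the matching, $ug$, $uy_s$ for $s>t$, and $wx_s$ for $s<t$. They have label $0$, and their ends have opposite values.

For a prism, symmetry lets us consider only state $0$, which is $\{p_0p_1,d_0d_1,p_2d_2\}$. The labels are as follows.
\[
\begin{array}{c|ccc|ccc|ccc}
\text{edge}&p_0p_1&p_1p_2&p_2p_0&p_0d_0&p_1d_1&p_2d_2&d_0d_1&d_1d_2&d_2d_0\\\hline
\text{label}&0&2&0&-2&0&0&0&0&0
\end{array}
\]
In each case the slack is $0$.

On a chain link, one end votes $+1$ and the other votes $-1$. On a bound link, the end in the prism votes $-1$, and the port votes $+1$ exactly when the bound fails. So a link can have negative slack only if its label is $0$ and both ends have value $-1$. Ports always have value $-1$, and $p_a$ has value $-1$ exactly in state $a$. Hence such a link is violated.
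\end{proof}

\begin{lemma}\label{lem:key}
Let $\sigma$ be any configuration, let $N$ be any matching of $H$, and let $U$ be the set of vertices that $N$ leaves unmatched. Then
\[
\Delta(N,M_\sigma)\le-\sum_{e\in N}\slack_\sigma(e)-\sum_{v\in U}(\alpha_\sigma(v)+1).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the number of prisms. Then $\sum_v\alpha_\sigma(v)=-2\rho$, and $N$ has at most $\rho$ inner edges. Since $M_\sigma$ is perfect, \eqref{eq:delta} gives
\begin{align*}
\Delta(N,M_\sigma)&=\sum_{e\in N}\lab_{M_\sigma}(e)-|U|\\
&\le\sum_{v\notin U}\alpha_\sigma(v)+2\rho-\sum_{e\in N}\slack_\sigma(e)-|U|\\
&=-\sum_{v\in U}\alpha_\sigma(v)-\sum_{e\in N}\slack_\sigma(e)-|U|.\qedhere
\end{align*}
\end{proof}

\paragraph{Conclusion of the forward direction.}
Suppose that the instance is satisfiable. By Lemma~\ref{lem:config}, some configuration $\sigma$ violates no link. By Lemma~\ref{lem:slack}, all its slacks are nonnegative. Lemma~\ref{lem:key} then gives $\Delta(N,M_\sigma)\le0$ for every $N$, so $M_\sigma$ is popular.

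\subsection{Reverse Direction}

Let $M$ be a popular matching of $H$. We show that $M=M_\sigma$ for a configuration $\sigma$ that violates no link.

\begin{lemma}\label{lem:nolink}
The matching $M$ contains no link, and it matches $p_0,p_1,p_2$ in every prism.
\end{lemma}

\begin{proof}
Choose a random configuration $\tau$. Each prism takes a uniformly random state, and the Value Selector of each variable $T$ takes state $0$ or $h_T$ with probability $1/2$ each. Then $\mathbb E[\alpha_\tau(p_a)]=1/3$ for every vertex $p_a$ of a prism.

We compute expected slacks by Lemma~\ref{lem:slack}. Edges inside gadgets have slack $0$. A chain link has expected slack $2/3$. Exactly one of the values $0$ and $h_T$ satisfies a given bound on $T$. So a bound link has expected label $-1$ and expected slack $1/3-1+1=1/3$.

Apply Lemma~\ref{lem:key} with $N=M$ and take expectations. Every summand on the right has nonnegative expectation, and the summand of a link or of an unmatched $p_a$ has positive expectation. If the present lemma failed, we would therefore have $\mathbb E[\Delta(M,M_\tau)]<0$. Then $\Delta(M_\tau,M)>0$ for some $\tau$, contrary to the popularity of $M$.
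\end{proof}

\begin{lemma}\label{lem:states}
There is a configuration $\sigma$ with $M=M_\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nolink}, every edge of $M$ lies inside a gadget.

Consider a prism. Since $p_0,p_1,p_2$ are matched, $M$ contains one spoke or all three. If it contains all three, replace $p_0d_0$ and $p_1d_1$ by $p_0p_1$ and $d_0d_1$. The vertices $p_0,p_1,d_0$ gain and only $d_1$ loses, a contradiction. So $M$ contains exactly one spoke. The other two $p$-vertices are matched to each other. By maximality, so are the other two $d$-vertices. Thus the prism is in one of its states.

Consider a Value Selector, and suppose that $u$ is not matched to any $y_s$. By maximality, $M$ contains exactly one edge of the triangle $u,f,g$, and the third vertex is unmatched. Within the triangle, $u$ prefers $f$, $f$ prefers $g$, and $g$ prefers $u$. So one of the two matched vertices prefers the unmatched one to its partner. Matching these two wins by two votes to one, a contradiction.

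Hence $uy_t\in M$ for some $t$. If $x_t$ were unmatched, replacing $uy_t$ by $x_ty_t$ would win by two votes to one. So $wx_t\in M$. By maximality, $M$ also contains $fg$ and $x_sy_s$ for all $s\ne t$. Thus the gadget is in state $t$.
\end{proof}

\begin{lemma}\label{lem:noviol}
The configuration $\sigma$ violates no link.
\end{lemma}

\begin{proof}
We describe how to free a vertex by a change inside its gadget.
\begin{itemize}
\item To free $p_a$ in a prism in state $a$, replace $p_ap_{a+1}$ and $p_{a+2}d_{a+2}$ by $p_{a+1}p_{a+2}$. Among the other vertices, $p_{a+1}$ and $p_{a+2}$ gain and $d_{a+2}$ loses.
\item To free a port of a Value Selector in state $t$, replace $uy_t$ and $wx_t$ by $x_ty_t$. Among the other vertices, $x_t$ and $y_t$ gain and the other port loses.
\end{itemize}
In both cases the votes of the other vertices of the gadget sum to $+1$.

The ends of a violated link lie in different gadgets, and both can be freed in this way. By Lemma~\ref{lem:slack}, the link has label $0$. Free both ends and add the link. The resulting matching $N$ has $\Delta(N,M)=1+1+0>0$, a contradiction.
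\end{proof}

By Lemmas~\ref{lem:config} and~\ref{lem:noviol}, the instance of \boxsat\ is satisfiable. This completes the reverse direction.

\subsection{Proof of Theorem~\ref{thm:lower}}

The second statement follows from Lemmas~\ref{lem:wt} and~\ref{lem:width} and the equivalence just proved.

For the first statement, write the width as $k+32$ with $k\ge2$. Suppose that there is an $O(n^{k-\varepsilon})$-time algorithm for this width. We may assume $\varepsilon<1$. Take a $q$-CNF formula with $\nu$ variables and $m=O(\nu^q)$ clauses. Lemma~\ref{lem:sat}, our reduction and Lemma~\ref{lem:width} produce an equivalent instance of \popular\ with $n=O(m2^{\nu/k})$ vertices and a path decomposition of width at most $k+32$. We can therefore decide the formula in time
\[
2^{\nu/k}(\nu+m)^{O(1)}+O\big(m^k\,2^{(1-\varepsilon/k)\nu}\big)=O\big(2^{(1-\varepsilon/(2k))\nu}\big).
\]
The constant $\varepsilon/(2k)$ does not depend on $q$, so SETH fails. \qed

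\section{The Algorithm}

In this section preferences may contain ties.

\subsection{A Certificate of Popularity}

For a matching $M$, define
\[
\omega_M(uv)=\lab_M(uv)+[M(u)\ne u]+[M(v)\ne v].
\]
These weights are nonnegative integers, and edges of $M$ have weight $2$. By~\eqref{eq:delta}, every matching $N$ has weight $\Delta(N,M)+2|M|$. So $M$ is popular if and only if it has maximum $\omega_M$-weight.

\begin{definition}\label{def:cert}
A \emph{certificate} for $M$ consists of a function $y:V(G)\to\{0,1,2\}$ and two partitions $\Pi_1,\Pi_2$ of $V(G)$ that satisfy the conditions below. We write $u\sim_i v$ if $u$ and $v$ lie in the same class of $\Pi_i$. A vertex is an \emph{$i$-base} if $M$ does not match it to another vertex of its class in $\Pi_i$.
\begin{enumerate}
\item[(a)] Every unmatched vertex $v$ has $y(v)=0$.
\item[(b)] For $i=1,2$, every class of $\Pi_i$ contains at most one $i$-base.
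\item[(c)] Every edge $uv$ satisfies $y(u)+y(v)+[u\sim_1v]+[u\sim_2v]\ge\omega_M(uv)$, with equality if $uv\in M$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
A matching with a certificate is popular. Every popular matching has a certificate in which all classes induce connected subgraphs.
\end{lemma}

\begin{proof}
Suppose that $M$ has a certificate. Summing (c) over the edges of any matching $N$ gives
\[
\omega_M(N)\le\sum_v y(v)+\sum_{i=1}^2\sum_{B\in\Pi_i}\lfloor|B|/2\rfloor.
\]
By (b), $M$ has exactly $\lfloor|B|/2\rfloor$ edges inside each class $B$. Together with (a) and (c), this gives equality for $N=M$. So $M$ is popular.

Conversely, let $M$ be popular. Take optimal $y$ and $z$ for $\omega_M$ from Proposition~\ref{prop:cm}, with $z$ of laminar support. Complementary slackness gives three facts.
\begin{itemize}
\item The function $y$ vanishes on unmatched vertices.
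\item Every set $B$ with $z(B)>0$ contains $\lfloor|B|/2\rfloor\ge1$ edges of $M$.
\item Every $uv\in M$ satisfies $y(u)+y(v)+\sum_{B\ni u,v}z(B)=2$.
\end{itemize}
In particular, $y\le2$. View $z$ as a multiset of sets. The smallest member of any chain in this multiset contains an edge of $M$, so the chain has at most two members.

Let $\Pi_1$ contain one copy of each maximal set, and let $\Pi_2$ contain all remaining members of the multiset. By laminarity and the bound on chains, each of the two families consists of pairwise disjoint sets. Completing them with singletons gives a certificate. Finally, split each class into the connected components of the subgraph it induces. This changes neither the bases nor the relations $\sim_i$ between adjacent vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{Local rules.}
We give each vertex $v$ the following \emph{data}: a proposed partner $\mu(v)$, which is $v$ or a neighbor of $v$; a number $y(v)\in\{0,1,2\}$; and two bits $\beta_1(v),\beta_2(v)$. A matching with a certificate is the same thing as a choice of data and two partitions that obey the following rules.
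\begin{itemize}
\item {\bf Vertex rule.} If $\mu(v)=v$, then $y(v)=0$ and $\beta_1(v)=\beta_2(v)=1$.
\item {\bf Edge rule.} For an edge $uv$, we have $\mu(u)=v$ if and only if $\mu(v)=u$, and the inequality in (c) holds. If $\mu(u)=v$, then it holds with equality, and $\beta_i(u)=\beta_i(v)=1-[u\sim_iv]$ for $i=1,2$.
\item {\bf Class rule.} Every class of $\Pi_i$ has at most one vertex with $\beta_i=1$.
\end{itemize}
The weight in (c) depends only on $\mu(u)$ and $\mu(v)$. So the edge rule can be checked from the data of $u$ and $v$ and the two relations between them.

\paragraph{Records.}
Convert the decomposition into a nice tree decomposition with $O(kn)$ nodes whose root and leaves have empty bags~\cite{Book}. For a node $t$, let $X_t$ be its bag and let $V_t$ be the union of the bags in its subtree. A \emph{record} at $t$ consists of data for the vertices of $X_t$, two partitions of $X_t$, and a \emph{flag} in $\{0,1\}$ for each class. The flag of a class of the $i$th partition is meant to count the $i$-bases of that class in $V_t\setminus X_t$.

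A record is \emph{valid} if it obeys the vertex and edge rules inside $X_t$ and if, for each class of the $i$th partition, the flag plus the number of its vertices with $\beta_i=1$ is at most $1$. Each node has at most $2^{O(k\log k)}(d+1)^{k+1}$ records.

Valid records at a node and at its children are \emph{compatible} under the following conditions.
\begin{itemize}
\item {\bf Introducing $v$.} The record at the child is obtained by deleting $v$. If $\{v\}$ is a class, its flag is $0$.
\item {\bf Forgetting $v$.} The record at the parent is obtained by adding $\beta_i(v)$ to the flag of the class of $v$ in the $i$th partition, for $i=1,2$, and then deleting $v$. Classes that become empty are dropped.
\item {\bf Joining.} All three records have the same data and partitions, and each flag at the parent is the sum of the corresponding flags at the children.
\end{itemize}
When $v$ is forgotten, we charge half the cost of the edge $v\mu(v)$, or nothing if $\mu(v)=v$. Working from the leaves upward, we compute for each valid record the least total charge of a compatible choice of records in the subtree below it. Each table takes time $2^{O(k)}$ per record of the node and its children. This gives the stated running time.

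\paragraph{Correctness.}
A compatible choice of records on the whole tree assigns data to every vertex. It also defines two partitions of $V(G)$, as follows. An introduced vertex enters the class prescribed by the record. At a join node, classes from the two sides are merged if they share a vertex of the bag.

The two sides of a join agree on the bag, so two distinct classes from the same side are never merged. Thus the relation between two vertices of a bag never changes higher in the tree. Every vertex and every edge lies in some bag, so the vertex and edge rules hold. By induction, the flags count bases as intended, so validity gives the class rule. Hence $\mu$ is a matching with a certificate. It is popular by Lemma~\ref{lem:cert}, and its cost is the total charge.

Conversely, let $M$ be popular, and take a certificate with connected classes. Restrict it to each bag, and give the flags their intended values. These records are valid. Compatibility is immediate, except for the requirement that a new class $\{v\}$ has flag $0$. Let $t'$ be the child of the node that introduces $v$. The bag $X_{t'}$ separates $v$ from $V_{t'}\setminus X_{t'}$. So a connected class that contains $v$ and misses $X_{t'}$ has no vertex in $V_{t'}$, and its flag is indeed $0$.

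The entry at the root is therefore the minimum cost of a popular matching, and it is infinite if none exists. The matching itself is recovered by tracing back through the tables. \qed

\appendix
\section{Proof of Lemma~\ref{lem:sat}}\label{app:sat}

Add dummy variables so that $\nu$ is a positive multiple of $2k$. This changes $2^{\nu/k}$ by at most a constant factor. Let $b=2^{\nu/(2k)}$ and $K=b^2$. Split the Boolean variables into $k$ equal groups, and identify the assignments to a group with the integers $0,\dots,K-1$. Write such an integer with two digits, as $v=b\,v^{(1)}+v^{(2)}$ with $0\le v^{(1)},v^{(2)}<b$.

For $1\le j\le m$, let $A_{j,i}$ be the set of assignments to group $i$ that satisfy the $j$th clause of the formula. Let $A_{0,i}=\{0,\dots,K-1\}$.

\paragraph{Variables.}
The main variables $T_1,\dots,T_k$ have domain $\{0,\dots,K-1\}$. Two checksums $Z^1,Z^2$ have domain $\{0,\dots,kb\}$. The construction has \emph{passes} $j=0,\dots,m$. For $e\in\{1,2\}$, pass $j$ has the following variables.
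\begin{itemize}
\item Digits $D^e_{j,i}$ with domain $\{0,\dots,b-1\}$, for $1\le i\le k$.
\item Partial sums $S^e_{j,i}$ with domain $\{0,\dots,kb\}$, for $0\le i\le k$.
\item Indicators $F_{j,i}$ with domain $\{0,1\}$, for $0\le i\le k$.
\end{itemize}

\paragraph{Clauses.}
Pass $j$ has the following clauses.
\begin{itemize}
\item {\bf Start.} One clause, with the single box $S^1_{j,0}=0$, $S^2_{j,0}=0$, $F_{j,0}=0$.
\item {\bf Read.} For each $1\le i\le k$, a clause with one box for every $v\in\{0,\dots,K-1\}$ and $\varphi\in\{0,1\}$. The box says
\[
T_i\ge v,\quad D^1_{j,i}=v^{(1)},\quad D^2_{j,i}=v^{(2)},\quad F_{j,i-1}=\varphi,\quad F_{j,i}=\max\{\varphi,[v\in A_{j,i}]\}.
\]
In pass $0$ only, it also says $T_i\le v$.
\item {\bf Add.} For each $1\le i\le k$ and each $e$, a clause with one box for every $s\ge0$ and $0\le c<b$ with $s+c\le kb$. The box says $S^e_{j,i-1}=s$, $D^e_{j,i}=c$ and $S^e_{j,i}=s+c$.
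\item {\bf Finish.} For each $e$, a clause with one box for every $0\le s\le kb$. The box says $S^e_{j,k}=s$, $Z^e=s$ and $F_{j,k}=1$.
\end{itemize}
Every clause has $O(kK)$ boxes, each with a constant number of bounds. This is the reason for adding the two digits separately. The total size is $O(k^2mK)$, and the instance can be written down in the stated time.

\paragraph{Equivalence.}
Suppose that the formula is satisfiable. Let $T_1,\dots,T_k$ encode a satisfying assignment, and read $v=T_i$ in every pass. Set the digits, partial sums and indicators accordingly, and let $Z^e=\sum_iT_i^{(e)}$. All clauses are satisfied.

Conversely, suppose that all clauses are satisfied. Let $v_{j,i}$ be the value $v$ of a satisfied box in the $i$th Read clause of pass $j$. The Start, Add and Finish clauses give $\sum_iv^{(e)}_{j,i}=Z^e$ for both $e$. Hence
\[
\sum_{i=1}^k v_{j,i}=bZ^1+Z^2\qquad\text{for every }j.
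\]
In pass $0$ we have $v_{0,i}=T_i$, so this common sum is $\sum_iT_i$. In every pass we have $v_{j,i}\le T_i$ for all $i$. Therefore $v_{j,i}=T_i$ for all $i$ and $j$.

Since $F_{j,0}=0$ and $F_{j,k}=1$, some $i$ has $T_i=v_{j,i}\in A_{j,i}$. So the assignment encoded by $T_1,\dots,T_k$ satisfies every clause of the formula.

\paragraph{Layout.}
For $0\le j\le m$ and $1\le i\le k$, let $W_{j,i}$ consist of
\begin{itemize}
\item the ports $T_1^{\ge},\dots,T_k^{\ge}$, and also $T_i^{\le}$ if $j=0$;
\item both ports of each of the ten variables $Z^e$, $D^e_{j,i}$, $S^e_{j,i-1}$, $S^e_{j,i}$ (for $e=1,2$), $F_{j,i-1}$ and $F_{j,i}$.
\end{itemize}
List these sets in lexicographic order of $(j,i)$. Each has at most $k+21$ ports. Every port occupies consecutive sets, and the two ports of every variable meet. The $i$th Read and Add clauses of pass $j$ use only ports of $W_{j,i}$. Its Start clause uses only ports of $W_{j,1}$, and its Finish clauses use only ports of $W_{j,k}$. So this is a layout of width $k+21$. \qed

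\end{document}
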